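\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm,stmaryrd,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\DeclarePairedDelimiter{\dbra}{\llbracket}{\rrbracket}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\twome}{2^{\omega}}
\newcommand{\zj}{\emptyset'}
\newcommand{\pz}{$\Pi^0_1$\ }
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\yb}{\mathbf{y}}

\title{A dichotomy for path-incompressible trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
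\maketitle

\begin{abstract}
We study which path-incompressible trees compute perfect trees of random reals.
Barmpalias and Zhang found an effectively proper one that computes none with computable oracle-use.
We drop the restriction on the use, and show:
(a) for each computable order $h$ there is a nonempty \pz class of path-incompressible trees of width at least $2^n/h(n)$, whose members compute a perfect path-random tree exactly when they compute the halting problem;
(b) this range of widths is optimal, since a \pz class that contains a path-incompressible tree of positive measure contains an incomplete one of $\PA$ degree;
(c) there are nevertheless low and hyperimmune-free path-incompressible trees of positive measure that compute no perfect path-random tree.
\end{abstract}

\section{Introduction}

Randomness gives little access to completions of arithmetic: by a theorem of Stephan \cite{Ste}, a random real has $\PA$ degree only if it computes the halting problem $\zj$.
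We establish a dichotomy of this kind for closed sets of random reals, where the task is to turn a given closed set into a perfect one.
We also determine how large the given closed sets can be.

Let $K$ denote prefix-free Kolmogorov complexity and $2^n$ the set of binary strings of length $n$.

\begin{defi}
A string $\sigma$ has {\em deficiency} $|\sigma|-K(\sigma)$. A set of strings has {\em finite deficiency} if the deficiencies of its elements are bounded above.
\end{defi}

A {\em tree} is a nonempty set of strings closed under prefixes. It is {\em pruned} if it has no maximal element.
We write $[T]$ for the set of paths of $T$ and call $n\mapsto |T\cap 2^n|$ its {\em width}.
An {\em order} is a positive, nondecreasing, unbounded function.
In the terminology of \cite{BZ}, a pruned tree $T$ is
\begin{itemize}
\item {\em perfect} if $[T]$ has no isolated point, and {\em positive} if $[T]$ has positive measure
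\item {\em proper} if $[T]$ is infinite, and {\em effectively proper} if its width dominates a computable order
\item {\em path-random} if every member of $[T]$ is Martin-L\"of random
\item {\em path-incompressible} if it has finite deficiency.
\end{itemize}
An oracle is {\em complete} if it computes $\zj$, and {\em incomplete} otherwise.

Every $\PA$ degree computes a perfect path-incompressible tree \cite{CLWY,BW}, and the converse fails \cite{BW,GMN}.
For random oracles the situation is understood.
Following work of Bienvenu and Porter \cite{BP}, Hirschfeldt, Jockusch and Schupp \cite{HJS}, and Barmpalias and Wang \cite{BW}, it was shown by Barmpalias and Zhang \cite[Theorem 1.3]{BZ2} that a random real which computes a proper path-incompressible tree is complete.

Barmpalias and Zhang \cite{BZ} also asked whether every proper path-incompressible tree computes a perfect one.
Their main result \cite[Theorem 1.2]{BZ} is a partial answer: some effectively proper path-incompressible tree computes no perfect path-random tree {\em with computably bounded oracle-use}.
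In the other direction, they noted that a low path-incompressible tree with just two paths can compute a perfect path-random tree.
This leads to the following questions about path-incompressible trees that compute no perfect path-random tree, by any Turing reduction:
\begin{enumerate}[\hspace{0.3cm}(a)]
\item how weak can an oracle be and still compute an effectively proper one?
\item is there a \pz class of proper trees in which, as for random reals, every incomplete member is of this kind?
\item for which widths does such a class exist?
\end{enumerate}

\subsection*{Outline of our results}
The main theorem gives a positive answer to (b).

\begin{thm}\label{main}
Let $h$ be a computable order and $P$ a \pz class of positive measure.
There is a nonempty \pz class $\CC$ of pruned trees such that for each $T\in\CC$:
\begin{enumerate}[\hspace{0.3cm}(i)]
\item $[T]\subseteq P$, and $[T]$ has exactly one non-isolated point
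\item $T$ is effectively proper, and $|T\cap 2^n|\geq 2^n/h(n)$ for almost all $n$
\item $T$ computes a perfect path-random tree if and only if $T\geq_T\zj$.
\end{enumerate}
\end{thm}

If $P$ consists of the reals whose prefixes have deficiency at most $1$, these trees are path-incompressible.
Complete members cannot then be avoided: the leftmost paths of the trees in $\CC$ form a nonempty \pz class of random reals, and any such class has a complete member \cite{Kuc}.

Basis theorems now remove the bound on the use from the theorem of \cite{BZ}, and address (a).

\begin{coro}\label{basis}
Let $h$ be a computable order. Every $\PA$ degree computes an effectively proper path-incompressible tree, of width at least $2^n/h(n)$ for almost all $n$, which computes no perfect path-random tree.
In particular there are low and hyperimmune-free such trees.
\end{coro}

Theorem \ref{main} stops just short of positive trees, and for these it is false.

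\begin{thm}\label{fail}
If a \pz class of trees contains a positive path-incompressible tree, then it contains one which is incomplete and has $\PA$ degree.
\end{thm}

Together the two theorems settle (c).

\begin{thm}\label{char}
For computable $g$ the following are equivalent:
\begin{enumerate}[\hspace{0.3cm}(i)]
\item there is a nonempty \pz class of path-incompressible trees, each of width at least $g(n)$ for almost all $n$, whose incomplete members compute no perfect path-random tree
\item there is a computable order $h$ with $g(n)\leq 2^n/h(n)$ for almost all $n$.
\end{enumerate}
\end{thm}

Finally, a truth-table form of Theorem \ref{main} does hold for positive trees, and it suffices for the last clause of Corollary \ref{basis}.
A tree $S$ is {\em computably perfect} if for some computable $\varphi$ and all $n$, each string in $S\cap 2^n$ has at least two extensions in $S\cap 2^{\varphi(n)}$.

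\begin{thm}\label{pos}
Let $P$ be a \pz class whose measure exceeds the rational $q>0$.
There is a nonempty \pz class of pruned trees $T$, with $[T]\subseteq P$ of measure at least $q$, none of which truth-table computes a computably perfect path-incompressible tree.
This class has a low member and a hyperimmune-free member that compute no perfect path-random tree.
\end{thm}

{\bf Our methodology.}
When certain numbers enter $\zj$, we compress a small set $V$ of strings and discard the trees on which a given functional has produced a large output that avoids $V$.
The use of late entries into $\zj$ follows \cite{Ste,BZ2}.
The difficulty is to keep the class nonempty. One $V$ has to work however $P$ shrinks later, and the discarding steps overlap and come in no particular order.
For this we introduce a largeness notion that survives finite partitions, in the spirit of bushy trees \cite{KM}.
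We then show that a random $V$ works, by an entropy argument and an inequality of Talagrand \cite{Tal}.

\section{Background and notation}

We write $\dbra{\sigma}$ for the cylinder of reals extending $\sigma$, $\mu$ for the uniform measure on $\twome$, and $\lambda$ for the product measure on any finite power of $\twome$.
A map into a finite set is {\em continuous} if its fibers are clopen.
Throughout,
\[
r_k:=4^{k+1}\qquad\text{and}\qquad J_k:=2r_k.
\]

\subsection{Background on randomness and computability}

The Kraft--Chaitin theorem gives the following standard fact; see \cite[Lemma 2.1]{BZ}.

\begin{lem}\label{kc}
If the sets $V_k$ are uniformly c.e.\ and $\sum_{\sigma\in V_k}2^{-|\sigma|}\leq 4^{-k}$, then the strings in $V_k$ have deficiency at least $k-O(1)$.
\end{lem}

The random reals are the union of the closed sets of reals of deficiency at most $d$, for $d\in\Nat$.
So the Baire category theorem, applied inside a perfect path-random tree, gives the first part of the next lemma \cite{HJS,BW}. For the second part see \cite[\S1.1]{BW}.

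\begin{lem}\label{tail}
An oracle that computes a perfect path-random tree computes a perfect path-incompressible tree. Every oracle of $\PA$ degree, in particular $\zj$, computes such a tree.
\end{lem}

A nonempty \pz class has a low member and a hyperimmune-free member \cite{JS}. It also has a member relative to which Chaitin's $\Omega$ is random \cite{DHMN}.

For $a\in\zj$ let $s(a)$ be the stage at which $a$ is enumerated.

\begin{lem}\label{late}
If $A$ is incomplete and $f:\Nat^5\to\Nat$ is $A$-computable, there are $a_1,\dots,a_4\in\zj$ such that, with $s_0:=0$ and $s_i:=s(a_i)$,
\[
s_i>f(a_1,a_2,a_3,a_4,s_{i-1})\qquad\text{for $1\leq i\leq 4$.}
\]
\end{lem}
\begin{proof}
For each $A$-computable $g$ there is $a\in\zj$ with $s(a)>g(a)$, as otherwise $A\geq_T\zj$. Moreover $A$ can search for such an $a$.
Treating $a_2,a_3,a_4$ as parameters, we get a total $A$-computable function $a_1(a_2,a_3,a_4)$, with values in $\zj$, that satisfies the first inequality.
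Substituting it in the second inequality, we get $a_2(a_3,a_4)$ in the same way, then $a_3(a_4)$, and finally $a_4$.
\end{proof}

\subsection{Background on random subsets}

Given a finite set $W$ and an integer $r\geq 2$, let $\pi$ be the law of the random subset of $W$ that contains each point independently with probability $1/r$.
For a nonempty family $\Ac$ of subsets of $W$ and $U\subseteq W$, let $d(U)$ be the minimum, over $v,v'\in\Ac$, of the number of points at which $U$ differs from both $v$ and $v'$.
Talagrand's inequality for control by two points \cite[Theorem 3.1.1]{Tal} says that
\[
\pi\{U: d(U)\geq a\}\leq 2^{-a}\,\pi(\Ac)^{-2}.
\]

\begin{lem}\label{tal}
There is a computable $M_0(r,\beta)$, independent of $W$, such that each family $\Ac$ with $\pi(\Ac)\geq\beta>0$ has $2r$ members, not necessarily distinct, whose union misses fewer than $M_0(r,\beta)$ points of $W$.
\end{lem}
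\begin{proof}
Take $a$ with $r2^{-a}\beta^{-2}<1$ and let $M_0:=ra$.
In a uniformly random coloring of $W$ with $r$ colors, each color class has law $\pi$.
So for some coloring every class $U$ has $d(U)<a$, and two members of $\Ac$ cover all but fewer than $a$ points of $U$.
\end{proof}

We also use the following consequence of Fubini's theorem and Markov's inequality.

\begin{lem}\label{avg}
Suppose that for each point $p$ of a probability space, the sets $V\subseteq W$ that are ``bad for $p$'' (a measurable relation) have $\pi$-measure at most $\gamma$.
Then some $V$ with $|V|\leq 2|W|/r$ is bad only for a set of $p$ of measure at most $4\gamma$.
\end{lem}

\subsection{Trees from arrays}\label{arrays}

Fix a computable increasing sequence $(\ell_n)$ with $\ell_n>n$, and let $m_n:=2^{\ell_n}$.
\begin{itemize}
\item A {\em move at step $n$} is a tuple $y_n$ of $m_n$ reals, called its {\em entries}. Let $\dbra{y_n}$ be the union of the cylinders $\dbra{x\restr_{\ell_n}}$ over the entries $x$.
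\item A {\em position} of length $n$ is a sequence $p=(y_0,\dots,y_{n-1})$ of moves, and $Y_n$ is the space of these. We write $py$ for $p$ followed by $y$, and $\langle\rangle$ for the empty position.
\item An {\em array} is an infinite sequence $\yb=(y_n)$ of moves. It is {\em nested} if for each $n$ the entries of $y_{n+1}$ lie in $\dbra{y_n}$.
\end{itemize}
Let $T(\yb)$ consist of the empty string and each $\sigma$ that is a prefix of an entry of some $y_i$ with $i<|\sigma|$.
If $\yb$ is nested then $T(\yb)$ is the set of all prefixes of all entries. So it is a pruned tree, and $[T(\yb)]$ is the closure of the set of entries.
The map $\yb\mapsto T(\yb)$ is total and computable on an effectively compact space, so it takes \pz classes to \pz classes.

By convention, a computation of $s$ steps queries only strings of length at most $s$.
With oracle $T(\yb)$ it therefore depends only on the first $s$ bits of the entries of $\yb\restr_s$.

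\section{Perfect trees versus the halting problem}

In this section we prove Theorem \ref{main}.
With each position $p$ we keep a clopen set $Z(p)$ from which later entries are drawn, and we discard $p$ by emptying $Z(p)$.
We maintain that inside every subset of $Z(p)$ which is not too small, there are many moves that leave room for further moves.

\subsection{Rich sets}

All subsets of $\twome$ and $(\twome)^m\times\twome$ in this subsection are clopen, and all parameters are positive rationals.
For $Q\subseteq\twome$ and $B\subseteq(\twome)^m\times\twome$ let $B(y):=\{z:(y,z)\in B\}$ and
\[
\lambda_\eta(Q,B):=\lambda\{y\in Q^m:\ \mu(Q\cap B(y))\geq\eta\}.
\]
This quantity is monotone in $Q$ and in $B$, and
\begin{equation}\label{sub}
\lambda_{\eta+\eta'}(Q,B\cup B')\leq\lambda_\eta(Q,B)+\lambda_{\eta'}(Q,B').
\end{equation}

\begin{defi}
A set $A\subseteq\twome$ is {\em $(\theta,\eta,\alpha)$-rich for $B$} if $\lambda_\eta(Q,B)\geq\alpha$ for all $Q\subseteq A$ with $\mu(Q)>\theta$.
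\end{defi}

Richness is decidable. Indeed, suppose $A$ and $B$ depend only on the first $s$ bits of each coordinate.
Then $\lambda_\eta(Q,B)$ is a semialgebraic function of the numbers $\mu(Q\cap\dbra{\tau})$, $\tau\in 2^s$, nondecreasing in each of them.
Real values that violate richness can be lowered to dyadic values that still violate it.
So richness is a first-order statement about the real field, and Tarski's decision procedure applies.

\begin{lem}\label{split}\
\begin{enumerate}[\hspace{0.3cm}(i)]
\item Given $A,B,\theta,\eta,\alpha$, we can partition $A$ into a set that is $(\theta,\eta,\alpha)$-rich for $B$ and fewer than $1/\theta$ {\em cells} $D$, each with $\lambda_\eta(D,B)<\alpha$.
\item If $A$ is $(\theta^c,c\eta,c\alpha)$-rich for $B_1\cup\dots\cup B_c$, then $A$ has a partition $A_1,\dots,A_c$ where $A_j$ is $(\theta,\eta,\alpha)$-rich for $B_j$.
\end{enumerate}
\end{lem}
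\begin{proof}
For (i), remove disjoint counterexamples to richness for as long as there are any. Each has measure greater than $\theta$.

For (ii) we use induction on $c$, the case $c=1$ being trivial. Apply (i) to $B_c$; let $A_c$ be the rich part and $A'$ the union of the cells.
If $Q\subseteq A'$ and $\mu(Q)>\theta^{c-1}$, then $\mu(Q\cap D)>\theta^c$ for some cell $D$.
By \eqref{sub},
\[
\lambda_{(c-1)\eta}(Q\cap D,\ B_1\cup\dots\cup B_{c-1})\geq c\alpha-\alpha.
\]
So the induction hypothesis applies to $A'$.
\end{proof}

Fix a finite set, whose elements we call {\em blocks}.
A {\em list} is a continuous map $f$ from $\twome$ to sets of blocks. It is an {\em $N$-list} if $|f(z)|\leq N$ for all $z$.
Suppose each $(y,z)\in B$ is labeled by a set of blocks.
The next lemma divides $A$ into a part where the label can be made to depend on $z$ alone, and a part where it escapes every short list.

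\begin{lem}\label{label}
Let $c:=2^N$, let $A$ be $\big((\delta/c)^{c+1},(c+1)\eta,(c+1)\alpha\big)$-rich for $B$, and let $\Lambda$ be a continuous map from $B$ to sets of blocks.
There are a partition $A^0,A^1$ of $A$ and an $N$-list $\Lambda^*$, empty outside $A^0$, such that
\begin{enumerate}[\hspace{0.3cm}(a)]
\item $A^0$ is $(\delta,\eta,\alpha)$-rich for $\{(y,z)\in B:\Lambda(y,z)=\Lambda^*(z)\}$
\item $A^1$ is $(\delta,\eta,\alpha)$-rich for $B^f:=\{(y,z)\in B:\Lambda(y,z)\not\subseteq f(z)\}$, for every $N$-list $f$
\item each nonempty value of $\Lambda^*$ is a value of $\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\rho:=\delta/c$. For as long as possible, remove from $A$ disjoint sets $D$ with $\mu(D)>\rho$ such that $\lambda_\eta(D,B^{f_D})<\alpha$ for some $N$-list $f_D$.
What remains is $A^1$, and it satisfies (b).
Let $A^0$ be the union of the removed sets, and let $f$ be an $N$-list that agrees with $f_D$ on each $D$.

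Any $Q\subseteq A^0$ with $\mu(Q)>\rho^c$ meets some $D$ in measure greater than $\rho^{c+1}$.
So by \eqref{sub}, $A^0$ is $(\rho^c,c\eta,c\alpha)$-rich for $B-B^f$.
Take $N$-lists $f_1,\dots,f_c$ whose values at each $z$ run through all subsets of $f(z)$.
Then $B-B^f$ is the union of the sets $B_j:=\{(y,z)\in B:\Lambda(y,z)=f_j(z)\}$.
Lemma \ref{split}(ii) partitions $A^0$ into sets $A_j$ that are $(\rho,\eta,\alpha)$-rich for $B_j$. Let $\Lambda^*:=f_j$ on $A_j$.
A subset of $A^0$ of measure greater than $\delta$ meets some $A_j$ in measure greater than $\rho$, so (a) holds.

Finally, replace by $\emptyset$ each value of $\Lambda^*$ that is not a value of $\Lambda$. This gives (c), and can only enlarge the set in (a).
\end{proof}

\subsection{Covering a block}

From now on the blocks are the parts of a partition of a finite set $W$.
It is essential in the next lemma that $N$ does not depend on $\beta$, and that neither bound depends on $W$.
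The entropy step in the proof is related to correlation rounding \cite{RT}.

\begin{lem}\label{cover}
There are computable $N(r,\delta)$ and $M_1(r,\beta)$ with the following property, where $J:=2r$.
Let $f$ be a list and $\VV$ a family of subsets of $W$ with $\pi(\VV)\geq\beta$.
For each $V\in\VV$ let $D_V$ be a clopen set with $\mu(D_V)\geq 2\delta$ on which $|f(z)|\geq N(r,\delta)$.
Then there are $V_1,\dots,V_J\in\VV$ such that the set
\[
\Big\{z\in\bigcap_j D_{V_j}:\ \text{some block in $f(z)$ has fewer than $M_1(r,\beta)$ points outside }\bigcup_j V_j\Big\}
\]
has measure at least $\delta^J/2$.
\end{lem}
\begin{proof}
Choose an integer $q$ with $2Jq^{-1/2}\leq\delta^J/2$, then $N$ with $q(1-1/q)^N\leq\delta$. Let $M_1:=M_0(r,\beta^4/4)$.

Distribute the blocks at random into $q$ groups. For some outcome, the $z$ such that $|f(z)|\geq N$ and $f(z)$ misses a group have measure at most $\delta$.
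Delete these $z$ from every $D_V$, so that still $\mu(D_V)\geq\delta$.
Let $W_i$ be the union of the $i$th group. It is enough to find $i$ and $V_1,\dots,V_J\in\VV$ with
\begin{equation}\label{goal}
\Big|W_i-\bigcup_jV_j\Big|<M_1\qquad\text{and}\qquad\mu\Big(\bigcap_jD_{V_j}\Big)\geq\delta^J/2.
\end{equation}

For a law $\nu$ on subsets $V$ of $W$, let $\nu_i$ be the law of $V\cap W_i$. Let $\KL$, $H$, $I$ denote relative entropy, entropy and mutual information, with natural logarithms.
Among the laws supported on $\VV$, choose $\nu$ that maximizes
\[
F(\nu):=\sum_{i\leq q}\KL(\nu_i\|\pi_i)-2\,\KL(\nu\|\pi).
\]
Since $\pi$ is a product measure, $\sum_i\KL(\nu_i\|\pi_i)\leq\KL(\nu\|\pi)$, so $F(\nu)\leq-\KL(\nu\|\pi)$.
Comparison with $\pi$ conditioned on $\VV$ gives $F(\nu)\geq-2\ln(1/\beta)$. Hence for each $i$,
\begin{equation}\label{kl}
\KL(\nu_i\|\pi_i)\leq 2\ln(1/\beta).
\end{equation}

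Let $V$ have law $\nu$, and let $\xi_z$ be the indicator of the event $z\in D_V$.
The average of $F$ over the conditional laws of $V$ given $\xi_z$ equals
\[
F(\nu)+\sum_i I(\xi_z;V\cap W_i)-2H(\xi_z).
\]
By maximality $\sum_iI(\xi_z;V\cap W_i)\leq 2H(\xi_z)<2$. So we can fix $i$ with $\int I(\xi_z;V\cap W_i)\,dz\leq 2/q$.
For $v$ in the support of $\nu_i$ let
\[
g(z):=\nu(z\in D_V)\qquad\text{and}\qquad g_v(z):=\nu(z\in D_V\mid V\cap W_i=v).
\]
By Pinsker's inequality the $\nu_i$-average of $\|g_v-g\|_2^2$ is at most $1/q$.
So the family $\Ac$ of those $v$ with $\|g_v-g\|_1\leq 2q^{-1/2}$ has $\nu_i(\Ac)\geq 1/2$.
Since $\KL(\nu_i\|\pi_i)\geq\nu_i(\Ac)\ln(1/\pi_i(\Ac))-\ln 2$, from \eqref{kl} we get $\pi_i(\Ac)\geq\beta^4/4$.

By Lemma \ref{tal} there are $v_1,\dots,v_J\in\Ac$ whose union misses fewer than $M_1$ points of $W_i$.
Draw the $V_j$ independently, from $\nu$ conditioned on $V\cap W_i=v_j$. The first half of \eqref{goal} always holds.
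As $\int g\geq\delta$, the expectation of $\mu(\bigcap_jD_{V_j})$ is
\[
\int\prod_jg_{v_j}\ \geq\ \int g^J-\sum_j\|g_{v_j}-g\|_1\ \geq\ \delta^J-2Jq^{-1/2}\ \geq\ \delta^J/2.
\]
So the second half holds for some outcome.
\end{proof}

\subsection{Systems}\label{systems}

Fix $h$ and $P$ as in Theorem \ref{main}. We may assume that $h(n)\leq n+1$.

Richness at step $n$ will be weakened at most $n+1$ times, so we need parameters $\theta_{n,i},\eta_{n,i},\alpha_{n,i}$ for $i\leq n+1$.
The passage from $i$ to $i+1$ has auxiliary parameters $\epsilon,\delta,N,c,t,\eta^*,\alpha^*$, whose subscripts $n,i$ we omit when they are clear.

Start with a positive rational $\theta_{0,1}<\mu(P)$. Given $\theta_{n,n+1}$, define for $i=n,n-1,\dots,0$:
\[
\epsilon:=\theta_{n,i+1}/2,\qquad\delta:=\epsilon^{J_n+1}/5,\qquad c:=2^N,\qquad\theta_{n,i}:=(\delta/c)^{c+1},
\]
where $N=N_{n,i}$ is the least integer that exceeds $N(r_k,\delta)$ for all $k\leq n$ and exceeds every $N_{n',i'}$ chosen before.
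Then let $\eta_{n,0}:=2^{-n-1}\theta_{n,0}$, and for $i=0,\dots,n$:
\[
\eta^*:=\eta_{n,i}/(c+1),\qquad t:=\lfloor(N+1)/\eta^*\rfloor+1,\qquad\eta_{n,i+1}:=\delta/t.
\]
Continue with $\theta_{n+1,n+2}:=\min_{i\leq n}\delta_{n,i}^{J_n}/(2t_{n,i})$.

None of these numbers depends on $(\ell_n)$, and this is what allows $h$ to be arbitrary.
We now choose a computable increasing $(\ell_n)$ with $\ell_n>n$ and $h(\ell_n)\geq1/\eta_{n+1,0}$, and set
\[
\alpha_{n,0}:=(2^{-\ell_n}\eta_{n,0})^{m_n},\qquad\alpha^*:=\alpha_{n,i}/(c+1),\qquad\alpha_{n,i+1}:=\alpha^*/(2J_n).
\]
As $i$ grows, $\theta_{n,i}$ increases while $\eta_{n,i}$ and $\alpha_{n,i}$ decrease. Also $\theta_{n+1,n+2}<\eta_{n,n+1}$.
Writing $\eta':=\eta_{n,i+1}$, $\alpha':=\alpha_{n,i+1}$, and $\epsilon^+$ for any $\epsilon_{n+1,j}$, we have
\begin{equation}\label{par}
J_n\alpha'\leq\alpha^*/2,\qquad J_n\eta'\leq\eta^*/2,\qquad\epsilon^+<\eta^*/2,\qquad t\eta'=\delta,\qquad t\epsilon^+<\delta^{J_n}/2.
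\end{equation}

\begin{defi}
A {\em system} $Z$ assigns a set $Z(p)\subseteq\twome$ to each position $p$, so that $Z(\langle\rangle)=\twome$ and $\{(p,z):p\in Y_n,\ z\in Z(p)\}$ is clopen for each $n$.
It has {\em grade $i$ at $n$} if for every $p\in Y_n$ the set $Z(p)$ is $(\theta_{n,i},\eta_{n,i},\alpha_{n,i})$-rich for $\{(y,z):z\in Z(py)\}$.
\end{defi}

Grade $i$ implies every larger grade.
Define a system $Z^0$ as follows. For $p\in Y_n$ let $Z^0(py):=\dbra{y}$ if the entries of $y$ lie in $Z^0(p)$, they share their first $n$ bits, and $\mu(\dbra{y})\geq\eta_{n,0}$. Otherwise let $Z^0(py):=\emptyset$.

\begin{lem}\label{init}
The system $Z^0$ has grade $0$ at every $n$.
If the entries of $\yb$ lie in $P$ and $Z^0(\yb\restr_n)\neq\emptyset$ for all $n$, then $T(\yb)$ is a pruned tree satisfying (i) and (ii) of Theorem \ref{main}.
\end{lem}
\begin{proof}
Let $p\in Y_n$, $Q\subseteq Z^0(p)$, $\mu(Q)>\theta_{n,0}$ and $\eta:=\eta_{n,0}$. Choose $\rho\in2^n$ with $\mu(Q\cap\dbra{\rho})>2\eta$.
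List as $\tau_1,\dots,\tau_{m_n}$, with repetitions, the extensions $\tau$ of $\rho$ of length $\ell_n$ with $\mu(Q\cap\dbra{\tau})\geq2^{-\ell_n}\eta$.
Their cylinders contain a part of $Q$ of measure at least $\eta$.
So $\mu(Q\cap Z^0(py))\geq\eta$ whenever, for each $j$, the $j$th entry of $y$ is in $Q\cap\dbra{\tau_j}$. These $y$ have measure at least $\alpha_{n,0}$.

An array $\yb$ as in the statement is nested. For $\ell_n<j\leq\ell_{n+1}$ we have
\[
|T(\yb)\cap2^j|\geq2^j\mu(\dbra{y_{n+1}})\geq2^j\eta_{n+1,0}\geq2^j/h(j),
\]
which gives (ii). The entries of $y_n,y_{n+1},\dots$ share their first $n$ bits, so the infinite set $[T(\yb)]$ has exactly one non-isolated point. It is contained in $P$ because $P$ is closed.
\end{proof}

\subsection{Thinning a system}

The next lemma is the core of the proof. In the application, $\Sigma$ is an early level of the tree produced by a functional and $O$ is a much later level.

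\begin{lem}\label{thin}
There is a computable $M(k,u)$ with the following property. Let $k<u\leq L$ and let
\begin{itemize}
\item $Z$ be a system of grade $i_n$ at each $n$, where $i_n\leq n$ for $n\geq k$
\item $W$ be a finite set partitioned into blocks
\item $\Sigma$ be a continuous map from $Y_u$ to sets of blocks, each of size $0$ or $N_{k,0}+1$
\item $O$ be a continuous map from $Y_L$ to subsets of $W$.
\end{itemize}
Call $p\in Y_L$ {\em finished} if $\Sigma(p\restr_u)\neq\emptyset$ and each block in it contains at least $M(k,u)$ points of $O(p)$.
We can effectively find $V\subseteq W$, a clopen $E\subseteq Y_k$ and a system $Z'\subseteq Z$, differing from $Z$ only at lengths in $(k,L]$, such that
\begin{enumerate}[\hspace{0.3cm}(i)]
\item $|V|\leq2|W|/r_k$ and $\lambda(E)\leq2^{-k-2}\prod_{n<k}\alpha_{n,n+1}$
\item $Z'$ has grade $i_n$ at each $n<k$ and grade $i_n+1$ at each $n\geq k$
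\item if $p$ is finished, $p\restr_k\notin E$ and $Z'(p)\neq\emptyset$, then $O(p)\cap V\neq\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $r:=r_k$ and $J:=J_k$. For a rational $\beta>0$ define
\[
\gamma_n:=0\quad(n\geq u),\qquad\gamma_n:=(\gamma_{n+1}+\beta)\cdot\alpha_{n,n+1}^{-\max_it_{n,i}}\quad(k\leq n<u).
\]
Choose $\beta$, computably from $k$ and $u$, so that $4\gamma_k$ is below the bound on $\lambda(E)$ in (i). Let $M=M(k,u):=M_1(r,\beta)$.
Say that $V_1,\dots,V_J$ {\em almost cover} a block if fewer than $M$ of its points lie outside their union.
At step $n$ we use the parameters with subscripts $n,i_n$, and write $\epsilon_n:=\epsilon_{n,i_n}$.

{\bf The sets $G_V$ and the labels.}
For positions $p$ of length $L,L-1,\dots,k$ we define a partition $G_V(p),R_V(p)$ of $Z(p)$ for each $V\subseteq W$.
We also define labels $\Lambda(p,z)$. These are sets of blocks, do not depend on $V$, and are empty for $z\notin Z(p)$.

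Let $p\in Y_L$. Put $R_V(p):=Z(p)$ if $p$ is finished and $O(p)\cap V=\emptyset$, and $R_V(p):=\emptyset$ otherwise.
For $z\in Z(p)$ put $\Lambda(p,z):=\Sigma(p\restr_u)$ if $p$ is finished, and $\Lambda(p,z):=\emptyset$ otherwise.

Let $p\in Y_n$ with $k\leq n<L$. Apply Lemma \ref{split}(i) to $Z(p)$ and $\{(y,z):z\in G_V(py)\}$, with parameters $(\epsilon_n,\eta',\alpha')$.
Let $G_V(p)$ be the rich part. Then $R_V(p)$ is a union of fewer than $1/\epsilon_n$ sets $D$, called {\em $V$-cells}, with
\begin{equation}\label{cell}
\lambda\{y\in D^{m_n}:\ \mu(D\cap G_V(py))\geq\eta'\}<\alpha'.
\end{equation}
Next apply Lemma \ref{label} to $Z(p)$, the set $\{(y,z):z\in Z(py)\}$ and the labels $\Lambda(py,z)$, with parameters $\delta,N,\eta^*,\alpha^*$.
Its hypothesis holds because $Z$ has grade $i_n$ at $n$.
We get a partition $A^0,A^1$ of $Z(p)$ and an $N$-list, which we take as $\Lambda(p,\cdot)$.
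For each $n$ the inputs of these two lemmas take finitely many values, each on a clopen set of $p$. We make equal choices for equal inputs, so all objects depend continuously on $p$.

By Lemma \ref{label}(c), each nonempty label at $p$ has the form $\Sigma(p'\restr_u)$ for some $p'\in Y_L$ extending $p$. So it has size $N_{k,0}+1$.
Labels at length $k$ have size at most $N_{k,i_k}\leq N_{k,0}$, so they are all empty.

{\bf Two estimates.}
We show by downward induction on $n\in[k,L]$ that for all $p\in Y_n$:
\begin{enumerate}[\hspace{0.3cm}(A)]
\item for any $V_1,\dots,V_J$, the set of $z\in\bigcap_jR_{V_j}(p)$ such that $V_1,\dots,V_J$ almost cover some block in $\Lambda(p,z)$ has measure at most $\epsilon_n$
\item the sets $V$ with $\mu\{z\in R_V(p):\Lambda(p,z)=\emptyset\}>\epsilon_n$ have $\pi$-measure at most $\gamma_n$.
\end{enumerate}
For $n=L$ the sets of $z$ in (A) and (B) are empty, by the definition of finished. Let $n<L$, and assume both estimates at $n+1$.

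Suppose that (A) fails at $p$. The set in (A) lies in $A^0$, since its labels are nonempty.
It has a clopen subset $Q$ with $\mu(Q)>\epsilon_n^{J+1}\geq\delta$ that lies in a single $V_j$-cell for each $j$.
By Lemma \ref{label}(a), the $y\in Q^{m_n}$ with
\begin{equation}\label{same}
\mu\{z\in Q\cap Z(py):\ \Lambda(py,z)=\Lambda(p,z)\}\geq\eta^*
\end{equation}
have measure at least $\alpha^*$.
By \eqref{cell} and \eqref{par}, one of them has $\mu(Q\cap G_{V_j}(py))<\eta'$ for all $j$.
Then the set in (A) for $py$ has measure at least $\eta^*-J\eta'>\epsilon_{n+1}$, a contradiction.

For (B), let $V$ satisfy the inequality in (B). In some $V$-cell, the $z$ with empty label have measure greater than $\epsilon_n^2\geq5\delta$.
So $V$ is of at least one of the following two types.

{\em Type 1: some $V$-cell contains a clopen $Q\subseteq A^0$ with $\mu(Q)>\delta$ on which the label is empty.}

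By Lemma \ref{label}(a) and \eqref{cell}, the $y$ that satisfy both \eqref{same} and $\mu(Q\cap G_V(py))<\eta'$ have measure at least $\alpha^*-\alpha'\geq\alpha'$.
For each such $y$,
\[
\mu\{z\in R_V(py):\Lambda(py,z)=\emptyset\}\geq\eta^*-\eta'>\epsilon_{n+1}.
\]
By (B) at $n+1$ and Fubini's theorem, the sets of type 1 have $\pi$-measure at most $\gamma_{n+1}/\alpha'$.

{\em Type 2: some $V$-cell contains a clopen $D\subseteq A^1$ with $\mu(D)>4\delta$.}

If $n\geq u$, every label above $p$ is contained in $\Sigma(p\restr_u)$, which has at most $N_{k,0}+1\leq N$ elements.
Lemma \ref{label}(b) for this constant list gives $\mu(A^1)\leq\delta$. So type 2 does not occur, and (B) holds with $\gamma_n=0$.

Let $n<u$. For a finite sequence $\bar y=(y^1,y^2,\dots)$ of alternative moves at step $n$, put
\[
f_{\bar y}(z):=\bigcup_a\Lambda(py^a,z),\qquad
D_V(\bar y):=\{z:|f_{\bar y}(z)|>N\}-\bigcup_aG_V(py^a).
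\]
We claim that if $V$ has type 2, then
\begin{equation}\label{many}
\lambda\{\bar y\text{ of length }t:\ \mu(D_V(\bar y))\geq2\delta\}\geq(\alpha')^t.
\end{equation}
We choose the terms one at a time, always from $D^{m_n}$ and with $\mu(D\cap G_V(py))<\eta'$.
Given the sequence $\bar y$ chosen so far, let $Q:=\{z\in D:|f_{\bar y}(z)|\leq N\}$.
If $\mu(Q)>\delta$, we also require of the next term $y$ that $\Lambda(py,z)\not\subseteq f_{\bar y}(z)$ on a subset of $Q$ of measure at least $\eta^*$.
Since $f_{\bar y}$ agrees on $Q$ with an $N$-list, Lemma \ref{label}(b) and \eqref{cell} show that the admissible $y$ have measure at least $\alpha^*-\alpha'\geq\alpha'$.
The same bound holds if $\mu(Q)\leq\delta$, because Lemma \ref{label}(b) implies $\lambda(D^{m_n})\geq\alpha^*$.

Each choice made while $\mu(Q)>\delta$ raises $\int\min(|f_{\bar y}(z)|,N+1)\,dz$ by at least $\eta^*$.
As $t\eta^*>N+1$, after $t$ choices we have $\mu(Q)\leq\delta$.
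Then $\mu(D_V(\bar y))\geq4\delta-\delta-t\eta'=2\delta$. This proves \eqref{many}.

On the other hand, for each $\bar y$ of length $t$,
\begin{equation}\label{few}
\pi\{V:\ \mu(D_V(\bar y))\geq2\delta\}<\beta.
\end{equation}
Otherwise Lemma \ref{cover} gives $V_1,\dots,V_J$ and a set of $z\in\bigcap_jD_{V_j}(\bar y)$, of measure at least $\delta^J/2$, for which a block in $f_{\bar y}(z)$ is almost covered.
For each such $z$ the block lies in $\Lambda(py^a,z)$ for some $a$. Then $z\in Z(py^a)$, and hence $z\in\bigcap_jR_{V_j}(py^a)$.
So (A) at the $t$ positions $py^a$ gives $\delta^J/2\leq t\epsilon_{n+1}$, contrary to \eqref{par}.

By \eqref{many}, \eqref{few} and Fubini's theorem, the sets of type 2 have $\pi$-measure at most $\beta(\alpha')^{-t}$.
Adding the bounds for the two types gives (B).

{\bf The choice of $V$.}
The labels at length $k$ are empty. So by (B) and Lemma \ref{avg}, some $V$ satisfies (i) together with
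\[
E:=\{p\in Y_k:\mu(R_V(p))>\epsilon_k\}.
\]
Let $Z'(p):=G_V(p)$ if $p$ has length in $(k,L]$ and $p\restr_k\notin E$. Let $Z'(p):=Z(p)$ otherwise. Then (iii) holds.

For (ii), consider $p\in Y_n$ with $k\leq n<L$ and $p\restr_k\notin E$.
The set $G_V(p)$ is $(\epsilon_n,\eta',\alpha')$-rich for $\{(y,z):z\in Z'(py)\}$, and $Z'(p)$ exceeds it by measure at most $\epsilon_n$.
So $Z'(p)$ is $(2\epsilon_n,\eta',\alpha')$-rich, as grade $i_n+1$ requires.
For all other $p$ we have $Z'(p)\subseteq Z(p)$ and $Z'(py)=Z(py)$, so richness is inherited from $Z$.

Finally, (i), (iii) and richness at the steps in $[k,L)$ are decidable. So suitable $V,E,Z'$ can be found by search.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

{\bf Construction.}
Let $(\Phi_e)$ list the Turing functionals, each one infinitely often.
Call $k=\langle e,a_1,a_2,a_3,a_4\rangle$ {\em active} if all $a_i$ are in $\zj$ and the stages $s_i:=s(a_i)$ satisfy $k<s_1<s_2<s_3<s_4$.
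Enumerate the active numbers without repetition, at most one per stage.

Start with the system $Z^0$. If nothing is enumerated at stage $s+1$, let $Z^{s+1}:=Z^s$.
If $k$ is enumerated, apply Lemma \ref{thin} to $Z^s$ with $u:=s_2$, $L:=s_4$ and these data:
\begin{itemize}
\item $W:=2^{s_3}$, with one block for each $\sigma\in2^{s_1}$, consisting of the extensions of $\sigma$
\item $\Sigma(\yb\restr_u)$ consists of the blocks of the first $N_{k,0}+1$ strings of length $s_1$ that $\Phi_e^{T(\yb)}$ accepts within $s_2$ steps, and is empty if there are fewer such strings
\item $O(\yb\restr_L)$ is the set of strings of length $s_3$ that $\Phi_e^{T(\yb)}$ accepts within $s_4$ steps.
\end{itemize}
Call the result $V_k,E_k,Z^{s+1}$.
The grade at $n$ rises only when some $k\leq n$ is enumerated. So the lemma always applies, and every $Z^s$ has grade $n+1$ at $n$.

Let $\Ac$ be the \pz class of arrays $\yb$ such that all entries lie in $P$, $Z^s(\yb\restr_n)\neq\emptyset$ for all $s,n$, and $\yb\restr_k\notin E_k$ for all active $k$.
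Let $\CC:=\{T(\yb):\yb\in\Ac\}$.

{\bf Verification.}
We first show that $\Ac\neq\emptyset$. Fix $s$ and a clopen $Q_0\supseteq P$, and build a random array as follows.
Given $p\in Y_n$ and a clopen $Q_n\subseteq Z^s(p)$ with $\mu(Q_n)>\theta_{n,n+1}$, choose $y$ uniformly among the members of $Q_n^{m_n}$ for which
\[
Q_{n+1}:=Q_n\cap Z^s(py)\quad\text{has measure at least }\eta_{n,n+1}.
\]
These $y$ have measure at least $\alpha_{n,n+1}$, and the process continues since $\eta_{n,n+1}>\theta_{n+1,n+2}$.
The law of the first $k$ moves has density at most $\prod_{n<k}\alpha_{n,n+1}^{-1}$, so they fall in $E_k$ with probability at most $2^{-k-2}$.
Hence some array with entries in $Q_0$ avoids every $E_k$ and has $Z^s(\yb\restr_n)\neq\emptyset$ for all $n$.
Since $s$ and $Q_0$ were arbitrary and the $Z^s$ decrease, compactness gives $\Ac\neq\emptyset$.

Clauses (i) and (ii) of the theorem hold by Lemma \ref{init}. Complete trees compute perfect path-random trees by Lemma \ref{tail}.

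It remains to consider an incomplete $T=T(\yb)$ with $\yb\in\Ac$. By Lemma \ref{tail} it suffices to show that each perfect tree $S=\Phi_e^T$ has infinite deficiency.
With $k=\langle e,a_1,a_2,a_3,a_4\rangle$, consider the conditions:
\begin{enumerate}[\hspace{0.3cm}(1)]
\item $s_1>k$ and $|S\cap2^{s_1}|>N_{k,0}$
\item $s_2>s_1$ and $\Phi_e^T$ halts on all strings of length $s_1$ within $s_2$ steps
\item $s_3>s_2$ and each string in $S\cap2^{s_2}$ has at least $M(k,s_2)$ extensions in $S\cap2^{s_3}$
\item $s_4>s_3$ and $\Phi_e^T$ halts on all strings of length $s_3$ within $s_4$ steps.
\end{enumerate}
Here we set $M(k,u):=0$ for $u\leq k$. As $S$ is perfect, condition $(i)$ holds once $s_i$ exceeds a bound that $T$ computes from $k$ and $s_{i-1}$.
By Lemma \ref{late}, some active $k$ with first coordinate $e$ satisfies all four.
For this $k$ the position $\yb\restr_{s_4}$ is finished, so $S\cap V_k\neq\emptyset$ by Lemma \ref{thin}(iii).

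The functional has infinitely many indices $e$, so $S$ meets $V_k$ for infinitely many $k$.
The $V_k$ are uniformly c.e.\ (empty for inactive $k$), and $\sum_{\tau\in V_k}2^{-|\tau|}\leq2/r_k\leq4^{-k}$.
By Lemma \ref{kc}, $S$ has infinite deficiency. \qed

\begin{proof}[Proof of Corollary \ref{basis}]
Apply Theorem \ref{main} to the class of reals of deficiency at most $1$, and let $A$ have $\PA$ degree.
If $A$ is incomplete, it computes a member of $\CC$, which is then incomplete. If $A$ is complete, it computes a low member of $\CC$.
The last clause follows since there are low and hyperimmune-free $\PA$ degrees.
\end{proof}

\section{Positive path-incompressible trees}

Each partition in the preceding proof may cost a constant fraction of the measure.
We show that the measure does have to tend to $0$, and then examine what can be retained when it stays positive.

\subsection{Failure of the dichotomy}

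The following proof combines three known devices: the hitting-set argument of \cite[Lemma 3.5]{BZ}, coding by independent clopen sets as in \cite{KMS,GMN}, and a covering of $\Omega$ of the kind used in \cite{Mil}.

\begin{proof}[Proof of Theorem \ref{fail}]
Pass to a nonempty \pz subclass $\CC$ whose members are pruned trees of deficiency at most $d$ with $\mu([T])\geq q$, for fixed $d$ and rational $q>0$.

We claim that for some $k$, each open set of measure at most $\epsilon:=4^{-k}$ is disjoint from $[T]$ for some $T\in\CC$.
Otherwise, by compactness, for every $k$ there is a finite prefix-free set $V_k$ of weight at most $4^{-k}$ that meets every $T\in\CC$.
This property of $V_k$ is $\Sigma^0_1$, so the $V_k$ can be found effectively. Lemma \ref{kc} then contradicts the bound $d$.

Write $\Omega=\sum_nw_n$, where $(w_n)$ is a computable sequence of powers of $1/2$.
Using disjoint sets of coordinates, choose effectively a family of mutually independent clopen sets $C_\sigma$ with $\mu(C_\sigma)=\epsilon w_{|\sigma|}$, one for each string $\sigma$.
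Let $\DD$ be a nonempty \pz class of reals of $\PA$ degree. The class
\[
\{(a,T)\in\DD\times\CC:\ [T]\cap C_{a\restr_n}=\emptyset\text{ for all }n\}
\]
is $\Pi^0_1$, since the trees are pruned. It is nonempty by the claim.
Take a member $(a,T)$ relative to which $\Omega$ is random. Then $T$ is incomplete, and it remains to show that $a\leq_TT$.

The sets $L_n:=\{\sigma\in2^n:[T]\cap C_\sigma=\emptyset\}$ are uniformly $T$-computable, and $a\restr_n\in L_n$.
By independence $q\leq\prod_n(1-\epsilon w_n)^{|L_n|}$, so
\[
\sum_nw_n|L_n|<\infty.
\]
Let $\Omega_n:=\sum_{i<n}w_i$, and let $X_j$ be the union of the intervals $[\Omega_n,\Omega_{n+1})$ with $|L_n|\geq j$. Then $X_j$ has measure $O(1/j)$.
Let $U_j$ be the union of the rational open intervals more than half of which is covered by $X_j$.
The $U_j$ are uniformly $\Sigma^0_1(T)$.
A finite family of intervals has a subfamily with the same union that covers each point at most twice, so $U_j$ has at most four times the measure of $X_j$.

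If $|L_n|\to\infty$, then each $X_j$ contains an interval $[\Omega_n,\Omega)$, so $\Omega\in\bigcap_jU_j$. This contradicts the randomness of $\Omega$ relative to $T$.
Hence $\liminf_n|L_n|<\infty$.
So the $T$-computable tree $\{\sigma:\sigma\restr_n\in L_n\text{ for all }n\leq|\sigma|\}$ has finitely many paths, and $a$ is one of them. Therefore $a\leq_TT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Theorem \ref{main} gives (ii)$\to$(i).
Conversely, by Theorem \ref{fail} and Lemma \ref{tail}, a class as in (i) has no positive member.
Let $T$ be a hyperimmune-free member. The sequence $2^{-n}|T\cap2^n|$ is nonincreasing with limit $0$, so it has a $T$-computable modulus of convergence.
This modulus is bounded by a computable function, which gives (ii).
\end{proof}

\subsection{Truth-table reductions from positive trees}

We prove Theorem \ref{pos}. When the running time is computably bounded, we can attack each output string in a separate round and pay only in one round, where the cost is small.

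We use arrays with $\ell_n:=n+1$ and new parameters.
Let $Z(\langle\rangle):=\twome$. Let $Z(py):=\dbra{y}$ if the entries of $y$ lie in $Z(p)$, and $Z(py):=\emptyset$ otherwise.
Fix a positive rational $\epsilon<\mu(P)-q$ and put
\[
\zeta_n:=2^{-n-2}\epsilon,\qquad\eta_k:=\frac{\zeta_k}{J_k+1},\qquad\Delta_n:=(m_n/\zeta_n)^{m_n},\qquad
\beta_a:=2^{-a-4}\prod_{n<a}\Big(\Delta_n\prod_{k\leq n}J_k\eta_k^{-m_n}\Big)^{-1}.
\]

{\bf Runs.}
A {\em requirement} is a pair of a Turing functional $\Phi$ and a partial computable $\varphi$ with $\varphi(n)>n$ wherever defined. List the requirements so that each appears infinitely often.
Let $\varphi^{(j)}$ denote the $j$th iterate of $\varphi$.

A {\em run} of index $k$ for $(\Phi,\varphi)$ sets $N:=\lfloor1/\eta_k\rfloor+1$, computes $b:=\varphi^{(N)}(0)$, and lists $2^b$ as $\sigma_1,\dots,\sigma_R$.
It then tries to place {\em marks} $a_0<\dots<a_R$ above $k$, with $a_0\geq\varphi(b)$ and
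\[
a_i\geq\varphi(w_i),\qquad\text{where}\quad M_i:=M_0(r_k,\beta_{a_{i-1}})\quad\text{and}\quad w_i:=\varphi^{(M_i)}(b).
\]
At stage $s$, take the first requirement that either has no run, or whose run has computed the lower bound for its next mark and found it to be at most $s$.
In the first case it starts a run of index $s$. In the second it places the mark $s$. All later requirements abandon their runs.

Each requirement acts finitely often, and if $\varphi$ is total its last run is {\em completed}, meaning that all its marks are placed.
A completed run has {\em span} $[a_0,a_R)$ and {\em rounds} $[a_{i-1},a_i)$, and we identify it with its index.
If the spans of two completed runs intersect, then one of them lies inside a round of the other, and is completed first.

{\bf Rules.}
Let $W_i$ be the set of extensions of $\sigma_i$ of length $w_i$.
For an array $\yb$, let $\Sigma$ be the set of strings in $2^b$ that $\Phi^{T(\yb)}$ accepts within $a_0$ steps. Let $O_i$ be the set of strings in $W_i$ that it accepts within $a_i$ steps.
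When the run is completed we choose sets
\begin{equation}\label{ve}
V_i\subseteq W_i\ \text{ with }\ |V_i|\leq2|W_i|/r_k,\qquad E_i\subseteq Y_{a_{i-1}}\ \text{ with }\ \lambda(E_i)\leq4\beta_{a_{i-1}},
\end{equation}
where $E_i$ depends only on the first $a_i$ bits of the entries.
The array {\em obeys} the run if $|\Sigma|<N$, or for some $i$ with $\sigma_i\in\Sigma$ we have $\yb\restr_{a_{i-1}}\in E_i$ or
\begin{equation}\label{win}
|O_i|<M_i\quad\text{or}\quad O_i\cap V_i\neq\emptyset.
\end{equation}
This depends only on the first $a_R$ bits of the entries of $\yb\restr_{a_R}$.

Let $I=[a,a')$, and let $\mathcal R$ be a set of completed runs with spans in $I$. Put
\[
\zeta(I,\mathcal R):=\sum_{n\in I}\zeta_n+\sum_{k\in\mathcal R}\zeta_k,\qquad
\Delta_n(\mathcal R):=\Delta_n\prod_{k\in\mathcal R,\ n\in\mathrm{span}(k)}J_k\eta_k^{-m_n}.
\]
A random extension $p'\in Y_{a'}$ of $p\in Y_a$ is {\em $\kappa$-regular} for $(I,\mathcal R)$ if it obeys the runs in $\mathcal R$ and, for each $j\in(a,a']$, the law of its moves at the steps in $[a,j)$ has density at most $\kappa\prod_{a\leq n<j}\Delta_n(\mathcal R)$.

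\begin{defi}
The pair $(I,\mathcal R)$ is {\em passable} if for each $p\in Y_a$ and clopen $Q\subseteq Z(p)$ with $\mu(Q)>\zeta(I,\mathcal R)$, there is a $1$-regular $p'$ whose new entries lie in $Q$ and which always satisfies $\mu(Q-Z(p'))\leq\zeta(I,\mathcal R)$.
\end{defi}

A single step $n$ with no runs is passable.
To see this, list with repetitions the $\tau\in2^{n+1}$ in whose cylinder $Q$ has relative measure at least $\zeta_n$, and draw the $j$th entry uniformly from $Q\cap\dbra{\tau_j}$.
The union of two adjacent passable pairs is passable: after the first, continue with $Q\cap Z(p')$.
The choices involved depend on finitely many bits of $p'$, so they can be made measurably.

\begin{lem}\label{pass}
The sets in \eqref{ve} can be chosen effectively so that the span of each completed run, with this run and all completed runs inside it, is passable.
\end{lem}
\begin{proof}
We use induction on the order of completion. Consider run $k$, and write $J:=J_k$, $\eta:=\eta_k$.
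By the induction hypothesis and the remarks above, round $i$ with the completed runs inside it is passable. Let $\zeta^i$ be the value of $\zeta$ for this pair.

{\em Choice of $V_i$ and $E_i$.} Let $p\in Y_{a_{i-1}}$ with $\mu(Z(p))>\zeta^i+J\eta$.
Call $V\subseteq W_i$ {\em good for $p$} if, for each union $Q\subseteq Z(p)$ of cylinders of length $a_i$ with $\mu(Z(p)-Q)\leq\eta$, there is a random extension $p'$ which is $J$-regular for round $i$ and such that always
\begin{itemize}
\item its new entries lie in $Q$, and $\mu(Z(p)-Z(p'))\leq\zeta^i+J\eta$
\item $|O_i|<M_i$ or $O_i\cap V\neq\emptyset$.
\end{itemize}
For other $p$ call every $V$ good.
Apart from the density bounds, these conditions involve only the first $a_i$ bits of the entries. Making the remaining bits uniform preserves the density bounds.
So goodness amounts to finitely many linear feasibility problems over the rationals. It is decidable, and depends only on the first $a_i$ bits of the entries of $p$.

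The sets that are not good for $p$ have $\pi$-measure less than $\beta_{a_{i-1}}$.
Otherwise Lemma \ref{tal} gives such sets $V^1,\dots,V^J$ whose union misses fewer than $M_i$ points of $W_i$. Let $Q^j$ witness that $V^j$ is not good.
Since $\mu(Z(p)-\bigcap_jQ^j)\leq J\eta$, we can pass round $i$ inside $\bigcap_jQ^j$.
Every outcome satisfies the first condition above for all $Q^j$, and the second for some $V^j$.
So for some $j$ the second has probability at least $1/J$. Conditioning on it gives a $J$-regular extension, contrary to the choice of $Q^j$.

By Lemma \ref{avg} we can therefore satisfy \eqref{ve}, with $E_i$ the set of $p$ for which $V_i$ is not good.

{\em Passing the span.} Suppose we reach round $i$ with a position $p$ and a set $Q\subseteq Z(p)$.
Let $Q^*$ be the union of the cylinders of length $a_i$ in which $Q$ has relative measure at least $\eta$. Then $Q^*\subseteq Z(p)$; put $d_i:=\mu(Z(p)-Q^*)$.
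Replace $Q$ by $Q\cap Q^*$, at a loss of at most $\eta d_i$.

In the first round where $\sigma_i\in\Sigma$, $d_i\leq\eta$ and $p\notin E_i$, if there is one, use the extension that goodness of $V_i$ provides for $Q^*$.
Then redraw each new entry uniformly from the part of $Q$ in its cylinder of length $a_i$.
This preserves $Z(p')$, \eqref{win} and obedience to the inner runs, and multiplies the density bounds by at most $\eta^{-1}$ per entry.
In every other round use passability of the round. After each round replace $Q$ by $Q\cap Z(p')$.

In both cases $Z(p')\subseteq Q^*$, so $\sum_id_i\leq1$.
The total loss is thus at most $\sum_i\zeta^i+J\eta+\eta=\sum_i\zeta^i+\zeta_k$.
The initial measure of $Q$ exceeds this sum, so the measure hypothesis of each round is met.
The extra factors in the densities are covered by the terms $J_k\eta_k^{-m_n}$ in $\Delta_n(\mathcal R)$.
Finally, if $|\Sigma|\geq N>1/\eta$, then some $i$ with $\sigma_i\in\Sigma$ has $d_i\leq\eta$.
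Either that round starts in $E_i$, or \eqref{win} was secured in it or in an earlier round. So the run is obeyed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $\Ac$ be the \pz class of arrays $\yb$ that have entries in $P$, satisfy $\mu(Z(\yb\restr_n))\geq q$ for all $n$, obey all completed runs and avoid all their sets $E_i$.
Let $\CC:=\{T(\yb):\yb\in\Ac\}$. Its members are pruned, with $[T]\subseteq P$ and $\mu([T])\geq q$.

By Lemma \ref{pass}, the interval $[0,s)$ with the runs completed by stage $s$ is passable, with loss at most $\epsilon$.
Pass it starting from any clopen superset of $P$. Each number $a$ begins at most one round, and the corresponding set $E_i$ is entered with probability at most $2^{-a-2}$, by the choice of $\beta_a$.
So some outcome avoids all these sets, and $\Ac\neq\emptyset$ by compactness.

Suppose $T\in\CC$ truth-table computes a computably perfect tree $S$.
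There is a requirement $(\Phi,\varphi)$, with $\varphi$ total, such that $\Phi^T$ decides $S\cap2^n$ within $\varphi(n)$ steps and each string in $S\cap2^n$ has two extensions in $S\cap2^{\varphi(n)}$.
This requirement has completed runs of arbitrarily large index $k$. In each of them $|\Sigma|\geq N$, and $|O_i|\geq M_i$ whenever $\sigma_i\in\Sigma$.
As the run is obeyed and the $E_i$ are avoided, $S$ meets $\bigcup_iV_i$, a set of weight at most $2/r_k$.
By Lemma \ref{kc}, $S$ has infinite deficiency.

If $T$ is hyperimmune-free, each perfect tree computable from $T$ is computably perfect and truth-table reducible to $T$.
By Lemma \ref{tail}, no hyperimmune-free member of $\CC$ computes a perfect path-random tree.

For the low member, we add one step for each pair $e,d$ to the $\zj$-computable construction in the low basis theorem.
Say that $T$ {\em succeeds at $n$} if for some $j>n$, $\Phi_e^T$ halts on all strings of length at most $j$ and accepts a tree in which each string of length $n$ has two extensions of length $j$. This is a $\Sigma^0_1$ condition.
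Given the current nonempty \pz class $\DD\subseteq\CC$, use $\zj$ to search for
\begin{itemize}
\item an $n$ at which some member of $\DD$ does not succeed, or
\item a clopen set meeting $\DD$ on which $\Phi_e$ accepts a string of deficiency greater than $d$,
\end{itemize}
and pass to the corresponding nonempty \pz subclass. For $T$ in this subclass, $\Phi_e^T$ is not a perfect tree of deficiency at most $d$.
The search ends. Otherwise compactness would give a computable bound on the time and the length $j$ needed for success at $n$ throughout $\DD$, and each member of $\DD$ would truth-table compute a computably perfect tree of deficiency at most $d$.
By Lemma \ref{tail}, the resulting low tree computes no perfect path-random tree.
\end{proof}

\section{Conclusion and discussion}

We constructed effectively closed classes of path-incompressible trees in which only the complete members compute perfect path-random trees.
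Such classes exist exactly for the widths that are effectively negligible compared with $2^n$.
Their members also satisfy the conclusion of Stephan's theorem: by Lemma \ref{tail}, they have $\PA$ degree only if they are complete.

For positive trees we obtained low and hyperimmune-free examples, but not the full analogue of Corollary \ref{basis}.
Does every $\PA$ degree compute a positive path-incompressible tree that computes no perfect path-random tree?
By Theorem \ref{fail}, the route taken for Corollary \ref{basis} is closed in this case.
We also do not know whether every proper path-incompressible tree computes a proper one that computes no perfect path-random tree.

\end{document}
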